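\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\trap}{t_{\mathrm{trap}}}
\newcommand{\bulk}{t_{\mathrm{bulk}}}
\newcommand{\tot}{t_{\mathrm{tot}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp mixing of the Newman--Watts small world]{Sharp asymptotics and the cutoff threshold for the mixing time of the Newman--Watts small world}
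\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Newman--Watts small world is a ring of $n$ vertices, each joined to its $2k$ nearest neighbours, to which every other edge is added with probability $p$. For fixed $k$ and $p=c/n$, Addario-Berry and Lei showed that lazy random walk on this graph mixes in time of order $\log^2 n$. We find the constant, and show that the limit profile is the tail of the exit time of Brownian motion from an interval. More generally, we let $k$ and $p$ vary with $n$. We obtain the mixing time up to a factor $1+o(1)$ in a range that includes every case in which the number of added edges diverges and the average degree is $n^{o(1)}$. For arbitrary $k$ and $p$, we determine its order and give a necessary and sufficient condition for cutoff.
\end{abstract}

\maketitle

\section{Introduction}

A small world is a sparse network that has many short cycles and yet has short paths between all pairs of nodes. The standard models, due to Watts and Strogatz \cite{WS} and to Newman and Watts \cite{NW}, produce both features by placing random long-range edges on a ring. The long-range edges greatly speed up a random walk, but by chance they miss some stretches of the ring, and a walk started in such a stretch is slow to leave.

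For the Newman--Watts model with bounded average degree, Durrett \cite{Dur} placed the mixing time between constant multiples of $\log^2 n$ and $\log^3 n$. Addario-Berry and Lei \cite{AL} proved that $\log^2 n$ is the correct order. Krivelevich, Reichman and Samotij \cite{KRS} extended the upper bound to all connected base graphs of bounded degeneracy. Espuny D\'iaz, Morris, Perarnau and Serra \cite{EMPS} showed that time $O(\log n)$ suffices from a uniformly chosen vertex. Related models on lattices are studied in \cite{DGGJV,BHSSS}. These results concern the order of the mixing time, with the parameters of the model held fixed. Here we find the leading term, and we allow the parameters to vary.

Let $1\le k<n/2$ and $0<p\le1$. The \emph{ring} has vertex set $V=\Z/n\Z$, with two vertices adjacent if their cyclic distance is at most $k$. The small world $H=H_{n,k,p}$ is obtained by adding each remaining pair as an edge, independently with probability $p$. The added edges are called \emph{shortcuts}. The lazy random walk $(X_t)$ on $H$ holds with probability $1/2$ and otherwise steps to a uniform neighbour. We write $P$ for its transition matrix, $\pi$ for its stationary distribution, and
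\[
\tau(\eps)=\min\Big\{t:\max_x\|P^t(x,\cdot)-\pi\|_{\mathrm{TV}}\le\eps\Big\}.
\]
There is \emph{cutoff} if $\tau(\eps)/\tau(1-\eps)\to1$ in probability for each $\eps\in(0,1)$.

Throughout, $k$ and $p$ are functions of $n$, and
\[
c=np,\qquad d=2k+c,\qquad \theta=c/d,\qquad N=nc,\qquad L=\log(N+2),\qquad D=k\sqrt{cd}.
\]
Roughly, $d$ is the average degree, $N/2$ is the number of shortcuts, and $\theta$ is the proportion of edges that are shortcuts. Between two shortcuts the walk travels a distance of order $W=k/\sqrt\theta$ along the ring, and $D=cW$ is the number of shortcuts that it finds within that distance. Put
\[
\sigma^2=\frac{(k+1)(2k+1)}{12},\qquad h=\log\big(2+c^\theta D^{1-\theta}\big),\qquad
\trap=\frac{L^2}{c^2\sigma^2},\qquad \bulk=\frac{2L}{\theta h}.
\]
Finally, let
\[
\Psi(a)=\frac4\pi\sum_{j\ge0}\frac{(-1)^j}{2j+1}e^{-(2j+1)^2\pi^2a/2}
\]
be the probability that a standard Brownian motion stays in $(-\frac12,\frac12)$ up to time $a$, and let $\psi=\Psi^{-1}$. Our main result is the following.

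\begin{thm}\label{thm:main}
Suppose that $N\to\infty$ and $D\le N^{o(1)}$. Then for every $\eps\in(0,1)$,
\[
\frac{\tau(\eps)}{\psi(\eps)\,\trap+\bulk}\longrightarrow1\qquad\text{in probability.}
\]
\end{thm}

The hypothesis holds whenever $n^2p\to\infty$ and $d=n^{o(1)}$. For fixed $c$ and $k$, which is the setting of \cite{AL}, the theorem says that
\[
\frac{\tau(\eps)}{\log^2n}\longrightarrow\frac{12\,\psi(\eps)}{(k+1)(2k+1)c^2},\qquad\text{where }12\,\psi(1/4)=3.958\ldots.
\]
Equivalently, the worst-case distance from stationarity at time $a\trap$ tends to $\Psi(a)$.

Outside the range of Theorem~\ref{thm:main} we do not identify a constant, but we can still find the order and decide whether there is cutoff.

\begin{thm}\label{thm:all}
For arbitrary $k=k(n)$ and $p=p(n)$, the ratio of $\tau(1/4)$ to $\min\{(n/k)^2,\trap+\bulk\}$ is bounded away from $0$ and $\infty$ in probability. There is cutoff if and only if
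\[
N\to\infty,\qquad \frac{D}{\sqrt{L\log L}}\to\infty,\qquad\text{and}\qquad D\le N^{o(1)}.
\]
\end{thm}

For fixed $k$, cutoff thus sets in when $np$ passes $\sqrt{\log n\log\log n}$. Fountoulakis and Reed \cite{FR2} found that the order of the mixing time of the Erd\H{o}s--R\'enyi giant component changes at the same point. For fixed $c$, cutoff sets in when $k$ passes $(\log n\log\log n)^{1/3}$. The term $\bulk$ is an entropic time in the sense of \cite{BLPS,HSS}: when $D$ is large, each shortcut takes time $2/\theta$ and contributes entropy about $h$.

The term $\trap$ has an elementary source, which we explain now. Assume the hypothesis of Theorem~\ref{thm:main}, and suppose that $\trap\to\infty$. Fix $\eta\in(0,1)$ and let $u=\lfloor(1-\eta)L/c\rfloor$, so that $u/k\to\infty$. The ring contains at least $N/(2L)$ disjoint intervals of $u$ vertices. Call an interval \emph{bare} if no shortcut touches it. Since $p\le D^2/N\to0$, each of these intervals is bare with probability at least $(1-p)^{un}\ge N^{-1+\eta-o(1)}$. The probability that two of them are both bare exceeds the product of their probabilities by a factor at most $(1-p)^{-u^2}=1+o(1)$. By Chebyshev's inequality, with probability $1-o(1)$ one of them, say $J$, is bare.

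Inside $J$ the steps of the walk are centred, have variance $\sigma^2$, and have size at most $k$. By the invariance principle, the time $T_J$ at which the walk from the midpoint $x$ leaves $J$ satisfies
\begin{equation}\label{eq:bare}
\bP_x\big(T_J>au^2/\sigma^2\big)\to\Psi(a).
\end{equation}
As $\pi(J)\le u/n\to0$ and $\eta$ is arbitrary, it follows that $\tau(\eps)\ge(\psi(\eps)-o(1))\trap$.

It remains to show that no other trap is worse, and to account for $\bulk$. In Section~\ref{sec:exit} we reduce mixing to exit times, and show by rearrangement that an interval is the hardest set of its size to leave, however the shortcuts are placed. In Section~\ref{sec:count} we count connected sets, following the strategy of \cite{FR1,AL}. In Section~\ref{sec:trap} we apply these counts to level sets of the Green function; this suffices when $D\le L^{0.3}$. Section~\ref{sec:bulk} derives $\bulk$ by orienting the shortcuts and reversing time. Section~\ref{sec:mean} supplies one further estimate for large $D$, and Section~\ref{sec:proof} completes the proofs.

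\subsection{Notation}
We write whp for ``with probability $1-o(1)$ over the choice of $H$'', and $\bP_x,\bE_x$ for the law and expectation of the walk from $x$, given $H$. Error terms in whp statements are deterministic and uniform over the vertices and sets concerned. The positive constants $C$ and $\gamma$ may change from line to line, and may depend on fixed parameters such as $\eta$. We pass to subsequences freely.

Let $s(v)$ be the number of shortcuts at $v$, so $\deg v=2k+s(v)$, and let $\vol A=\sum_{v\in A}\deg v$. Put $T_S=\min\{t\ge0:X_t\notin S\}$ and $\cE(f)=\sum_{uv\in E(H)}(f(u)-f(v))^2$. The norm $\|\cdot\|_2$ is taken in $L^2(\pi)$. We write $\tot=\trap+\bulk$.

We have $kc\le D\le d^2$. Considering $\theta\le1/2$ and $\theta>1/2$ separately gives $\frac12\log D-1\le h\le\log(2+D)$. Hence
\begin{equation}\label{eq:scales}
\trap\asymp\frac{L^2}{\theta D^2},\qquad \bulk\asymp\frac{L}{\theta\log(2+D)},\qquad \Big(\frac nk\Big)^2=\frac{N^2}{\theta D^2}.
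\end{equation}
\emph{Except in Lemma~\ref{lem:mean} and in the proof of Theorem~\ref{thm:all}, we assume the hypothesis of Theorem~\ref{thm:main}.} Then $k/n\le D/N\le N^{-1+o(1)}$ and $\bulk\to\infty$. Also, whp there are $(1+o(1))N/2$ shortcuts, so $\vol V\sim dn$.

\section{Mixing time via exit times}\label{sec:exit}

We use the passage from exit times to mixing found by Basu, Hermon and Peres \cite{BHP}. For $B\subset V$ let $f_B=\one_B-\pi(B)$. Given $\eta>0$ and a time $t_0$, put
\[
S(B)=\Big\{y:\sup_{j\ge t_0}|P^jf_B(y)|>\eta\Big\}.
\]
By the strong Markov property,
\begin{equation}\label{eq:reduce}
|P^{t+t_0}(x,B)-\pi(B)|\le\bP_x(T_{S(B)}>t)+\eta.
\end{equation}
To show that $S(B)$ is small we use Starr's inequality \cite{Starr,BHP}, which states that $\|\sup_j|P^{2j}f|\|_2\le2\|f\|_2$ for reversible $P$. It implies
\begin{equation}\label{eq:starr}
\Big\|\sup_{j\ge0}|P^jf|\Big\|_2\le4\|f\|_2 .
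\end{equation}
Since $\langle f,(I-P)f\rangle_\pi=\cE(f)/(2\vol V)$ and $P$ has spectrum in $[0,1]$, we also have
\begin{equation}\label{eq:energy}
\sum_{j\ge0}\cE(P^jf)\le2\vol V\,\|f\|_2^2,\qquad \cE(P^tf)\le\frac{2\vol V}{t}\|f\|_2^2 .
\end{equation}

If $I$ is an interval of $\ell$ vertices, let $\cE_I$ be the part of $\cE$ that comes from ring edges inside $I$. For $u,v\in I$,
\begin{equation}\label{eq:res}
(f(u)-f(v))^2\le R(\ell)\,\cE_I(f),\qquad R(\ell)=C\Big(\frac1{\min(k,\ell)}+\frac{\ell}{k^3}\Big).
\end{equation}
This is a bound on effective resistance. If $\ell\le k$ then $I$ is a clique. Otherwise, cut $I$ into pieces of size of order $k$, with consecutive pieces forming a clique, and spread a unit flow uniformly over each piece between $u$ and $v$.

We generate a step from $v$ as follows. With probability $2k/\deg v$ it is a \emph{ring move}, that is, a step of the lazy walk on the ring. Otherwise it is a \emph{shortcut move}, which holds with probability $1/2$ and otherwise crosses a uniform shortcut at $v$. Let $\Pi$ be the kernel of a ring move, and let $(Z_j)$ be the walk on $\Z$ with the same step distribution.

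Call a function on $\Z$ \emph{arranged} if it is non-increasing along $0,1,-1,2,-2,\dots$, and write $\phi^+$ for the arranged rearrangement of a finitely supported $\phi\ge0$. Since $\Pi$ is symmetric and unimodal, \cite[Theorem 371]{HLP} gives
\begin{equation}\label{eq:hlp}
\langle\phi,\Pi\chi\rangle\le\langle\phi^+,\Pi\chi^+\rangle .
\end{equation}
Moreover, $\Pi$ preserves arranged functions. Indeed, suppose that $x$ is closer than $y$ to $1/4$, and write $z'=x+y-z$. Then $\Pi\phi(x)-\Pi\phi(y)$ is the sum, over $z$ closer to $x$ than to $y$, of the non-negative terms $(\Pi(x,z)-\Pi(y,z))(\phi(z)-\phi(z'))$.

Rearrangement of killed walks on $\Z$ is classical; see Pruss \cite{Pruss}. The point of the next lemma is that shortcuts do not interfere with it.

\begin{lem}\label{lem:rearr}
Let $|U|\le u$, and suppose that $V\setminus U$ contains $k$ consecutive vertices. From any starting point, the probability that more than $j$ of the first $T_U$ steps are ring moves is at most $\max_y\bP_y(Z_0,\dots,Z_j\in\{1,\dots,u\})$.
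\end{lem}

\begin{proof}
Let $Q(v,w)$ be the probability that the walk from $v$ makes its first ring move from $w$. Conditioning on the first step gives $Q=2k(2kI+\frac12\cL_{\rm sh})^{-1}$, where $\cL_{\rm sh}$ is the Laplacian of the graph of shortcuts. So $Q$ is symmetric, and hence doubly stochastic. Put $f_0=\one_U$ and $f_{i+1}=\one_U\Pi(\one_UQf_i)$. The probability in question is at most $\max f_j$. Only transitions of $\Pi$ between points of $U$ occur here, so we may cut the ring and regard $U$ as a subset of $\Z$.

Let $J_m$ consist of the first $m$ terms of $0,1,-1,\dots$. Put $f_0^*=\one_{J_u}$ and $f_{i+1}^*=\one_{J_u}\Pi f_i^*$; these functions are arranged. Write $f\preceq g$ if, for every $m$, the sum of the $m$ largest values of $f$ is at most the corresponding sum for $g$. We claim that $f_i\preceq f_i^*$ for all $i$.

This is clear for $i=0$. If it holds for $i$, then $\phi=\one_UQf_i$ satisfies $\phi\preceq f_i\preceq f_i^*$, because $Q$ is doubly stochastic. For $A\subset U$ with $|A|=m$, \eqref{eq:hlp} and summation by parts give
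\[
\sum_Af_{i+1}=\langle\one_A,\Pi\phi\rangle\le\langle\Pi\one_{J_m},\phi^+\rangle\le\langle\Pi\one_{J_m},f_i^*\rangle=\sum_{J_m}f_{i+1}^* .
\]
This proves the claim. In particular $\max f_j\le\max f_j^*$, as required.
\end{proof}

\section{Counting connected sets}\label{sec:count}

As in \cite{AL,KRS}, we group consecutive vertices. Let $\ell$ be an integer such that $\ell=1$ or $\ell\to\infty$, and suppose that $b=c\ell$ satisfies $b\to\infty$ and $b=N^{o(1)}$. Cut the ring as evenly as possible into $M=\lfloor n/\ell\rfloor\sim N/b$ intervals, called \emph{parts}. Each has between $\ell$ and $(1+o(1))\ell$ vertices. Two parts are adjacent if an edge of $H$ joins them. We identify a family of parts with its union when convenient, and say that it \emph{spans} a shortcut if it contains both ends.

A part is joined by ring edges to at most $2+2k/\ell\le2+2D$ others, and meets at most $2b$ shortcuts in expectation. Put $\Delta=2+2D+2b$. Consider trees on $m$ parts in which each edge is a ring adjacency or a specified shortcut. There are at most $4^m$ plane trees on $m$ vertices, and we may embed one vertex at a time. So the expected number of such trees is at most
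\begin{equation}\label{eq:trees}
N(4\Delta)^m .
\end{equation}

\begin{lem}\label{lem:count}
\begin{enumerate}
\item[(a)] Whp, every family of $m\le M/b^2$ parts spans at most $3m$ shortcuts.
\item[(b)] Suppose that, for each family $\cA$ of at most $m^*$ parts and each $I\in\cA$, we are given an event $F(I,\cA)$ of probability at most $e^{-\beta}$ that is determined by the shortcuts from $I$ to $V\setminus\cA$. Then whp, for every connected $\cA$ with $|\cA|\le m^*$, the event $F(I,\cA)$ occurs for at most $(L+|\cA|\log(16\Delta L))/\beta$ parts $I$.
\end{enumerate}
\end{lem}

\begin{proof}
The number of shortcuts spanned by $m$ given parts is binomial with mean at most $2m^2b/M$. So (a) fails with probability at most
\[
\sum_{m\le M/b^2}(eM/m)^m(2mb/M)^{3m}\le\sum_{m\ge1}(8e/b)^m=o(1).
\]
For fixed $\cA$, the events in (b) are independent of one another and of the edges inside $\cA$. By \eqref{eq:trees}, (b) fails with probability at most $\sum_{m\ge1}N(4\Delta)^m2^me^{-L}(16\Delta L)^{-m}=o(1)$.
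\end{proof}

\section{Bounding the time spent in traps}\label{sec:trap}

In this section $D\le L^{100}$. We use the partition of Section~\ref{sec:count}, whose parts we now call \emph{cells}, with
\[
\begin{array}{lll}
\ell=1,&\rho=1/c&\text{if }c\ge L^{0.6},\\[2pt]
\ell=\lceil L^{0.01}\max(1,1/c)\rceil,\qquad&\rho=1+\ell/k^3\qquad&\text{if }c<L^{0.6}.
\end{array}
\]
Thus $b\ge L^{0.01}$ and $\log(\Delta L)=o(b)$. The quantity $t_*=d\ell\rho=b\rho/\theta$ will bound the time that the walk spends at any one scale outside a trap.

If $\ell=1$ then $b\rho=1$. Otherwise $b\le2L^{0.01}\max(1,c)$ and $b\rho=b+b^2/(ck^3)$, where $ck^3\ge D^2/3$ if $c\le1$. In all cases, therefore, $\theta t_*\le CL^{0.02}(1+\min(D,L^{0.6})+D^{-2})$. By \eqref{eq:scales},
\begin{equation}\label{eq:tstar}
t_*L=o(\trap)\quad\text{if }D\le L^{0.3},\qquad t_*\log L=o(\bulk)\quad\text{if }D>L^{0.3}.
\end{equation}
For disjoint $A,A'\subset V$, let $\capa(A,A')$ be the minimum of $\cE(f)$ over functions with $f=1$ on $A$ and $f=0$ on $A'$.

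\begin{lem}\label{lem:cells}
Fix $\eta\in(0,1/10)$ and $\xi>0$. There is $\delta>0$ such that whp the following hold.
\begin{enumerate}
\item[(a)] In every connected family $\cA$ of $m\le\eta M$ cells, all but at most $(1+3\eta)L/b+o(m)$ cells send at least $\delta b$ shortcuts out of $\cA$.
\item[(b)] Every connected family of $m\ge L/b$ cells has volume at most $Cd\ell m$.
\item[(c)] Every set $A$ with $\pi(A)\ge\xi$ meets at least $\xi M/10$ cells.
\item[(d)] If $A,A'$ are disjoint and each meets at least $\xi M$ cells, then $\capa(A,A')\ge\gamma M/\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the number of shortcuts from a given cell to $V\setminus\cA$ is binomial with mean at least $(1-\eta-o(1))b$. For small $\delta$ it is less than $\delta b$ with probability at most $e^{-(1-2\eta)b}$. Now apply Lemma~\ref{lem:count}(b).

For (b), condition on the presence of a given spanning tree. The number of other shortcuts meeting the family has mean at most $2bm$, so it exceeds $20bm$ with probability at most $e^{-20bm}$. Multiply by \eqref{eq:trees} and sum over $m\ge L/b$.

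Since $M=o(N)$, Chernoff bounds and a union bound over at most $4^M$ choices give two further facts whp. First, every family of fewer than $\xi M/10$ cells meets at most $\xi N/4$ shortcuts. Such a family has volume at most $\xi dn/2$, which proves (c). Second, any two disjoint families of at least $\xi M/4$ cells are joined by at least $\xi^2N/40$ shortcuts. This proves (d) when $\ell=1$.

Let $\ell>1$. If at least $\xi M/2$ cells meet both $A$ and $A'$, then by \eqref{eq:res} each contributes $\gamma/\rho$ to the energy. Otherwise there are two disjoint families of at least $\xi M/2$ cells, meeting $A$ and $A'$ respectively. By the second fact, a maximal matching between them by shortcuts has at least $\xi M/4$ pairs. Each pair contributes $\gamma/\rho$, again by \eqref{eq:res}.
\end{proof}

For $x\in S\ne V$, define the Green function
\[
g_S(y)=\frac{\bE_x|\{t<T_S:X_t=y\}|}{2\deg y}.
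\]
It vanishes off $S$, and $\cE(f,g_S)=f(x)$ for every $f$ that vanishes off $S$. Taking $f$ to be a truncation of $g_S$ shows that
\begin{equation}\label{eq:cap}
\capa(\{g_S\ge a\},\{g_S\le a'\})\le\frac1{a-a'}\qquad(a>a'\ge0).
\end{equation}
By the maximum principle, every non-empty set $\{g_S\ge a\}$ is connected and contains $x$. This lets us combine \eqref{eq:cap} with bounds for connected sets, as Benjamini and Kozma \cite{BK} did to estimate resistances.

\begin{lem}\label{lem:green}
Fix $\eta\in(0,1/10)$ and let $m_0=\lceil(1+5\eta)L/b\rceil$. Whp the following holds. Suppose that $x\in S$, that $\pi(S)\le1/2$, and that $S$ meets $m'$ cells. Then for $m_0\le m\le M$ there is a set $U$ with $x\in U\subset S$, meeting at most $m$ cells, such that
\[
\bE_x(T_S-T_U)\le Ct_*\big(1+\log^+(m'/m)\big).
\]
\end{lem}

\begin{proof}
Write $g=g_S$. Order the cells $I_1,I_2,\dots$ so that $G_i=\max_{I_i}g$ is non-increasing. Since the level sets of $g$ are connected, we can break ties so that $x\in I_1$ and every $\cA_i=\{I_1,\dots,I_i\}$ is connected. We first show that
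\begin{equation}\label{eq:G}
G_i\le C\rho/i\qquad(m_0\le i\le M).
\end{equation}
For $i>\eta M/2$, this follows from \eqref{eq:cap} with $a'=0$ and Lemma~\ref{lem:cells}(c,d).

Let $m_0\le i\le\eta M/2$. By Lemma~\ref{lem:cells}(a), at most $(1+3\eta)L/b+o(i)\le(1-\eta)i$ cells of $\cA_{2i}$ send fewer than $\delta b$ shortcuts out of $\cA_{2i}$. So at least $\eta i$ cells of $\cA_i$ send at least $\delta b$ shortcuts to $\{g\le G_{2i}\}$, and each of these cells meets $\{g\ge G_i\}$. If $G_i>G_{2i}$, each of them contributes at least $\gamma/\rho$ to the capacity between the two sets. This is immediate when $\ell=1$, and follows from \eqref{eq:res} otherwise. Hence $G_i-G_{2i}\le C\rho/i$ by \eqref{eq:cap}. Summing over dyadic scales proves \eqref{eq:G}.

Take $U=S\cap\cA_m$. The function $g-g_U$ is harmonic on $U$ and is at most $G_m$ off $U$. So $g-g_U\le\min(g,G_m)$ everywhere. Setting $\cA_i=\cA_M$ for $i>M$, we obtain
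\[
\tfrac12\bE_x(T_S-T_U)=\sum_y(g-g_U)(y)\deg y\le G_m\vol\cA_m+\sum_{j\ge0:\,2^jm<m'}G_{2^jm}\vol\cA_{2^{j+1}m}.
\]
By \eqref{eq:G} and Lemma~\ref{lem:cells}(b), each term is at most $Ct_*$.
\end{proof}

\begin{prop}\label{prop:trap}
Fix $a,\eta,C_1>0$. Whp the following hold for all $x\in V$, all $B\subset V$, and all $S$ with $\pi(S)\le1/2$.
\begin{enumerate}
\item[(a)] If $D\le L^{0.3}$, or if $S$ meets at most $L^{C_1}$ cells, then $\bP_x(T_S>a\trap+\eta\tot)\le\Psi(a)+o(1)$.
\item[(b)] If $D>L^{0.3}$, there is $S'\subset S$, meeting at most $N/L^{401}$ cells, with $\bE_x(T_S-T_{S'})=o(\bulk)$.
\item[(c)] For a suitable deterministic $t_0=o(\tot)$, we have $\pi(S(B))\le1/2$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $x\in S$. Part (b) follows from Lemma~\ref{lem:green} with $m=\lfloor N/L^{401}\rfloor$, together with \eqref{eq:tstar}.

For (a), apply Lemma~\ref{lem:green} with a small $\eta'$ in place of $\eta$ and with $m=m_0$. By \eqref{eq:tstar}, $\bE_x(T_S-T_U)=o(\tot)$. It remains to bound $T_U$.

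We have $|U|\le u:=\lceil(1+6\eta')L/c\rceil+1$. As $U$ lies in at most $L$ cells, it misses an interval of length $n/(2L)>k$. So Lemma~\ref{lem:rearr} applies. If $u/k\to\infty$, then by the invariance principle the probability of more than $au^2/\sigma^2$ ring moves is at most $\Psi(a)+o(1)$, since Brownian motion survives longest from the centre of an interval. If $u/k$ is bounded, so is the number of ring moves, in probability. Choosing $\eta'$ small, in either case there are at most $a\trap+\eta\tot/2$ ring moves with probability at least $1-\Psi(a)-o(1)$.

The expected number of shortcut moves among the first $T_U$ steps is $2\sum_vs(v)g_U(v)$. Shortcuts leaving $U$ contribute at most $2$ to this quantity, and by Lemma~\ref{lem:count}(a) there are at most $3m_0$ others. Also $\max g_U=g_U(x)=\cE(g_U)$. Applying \eqref{eq:res} to an interval of $u+1$ vertices containing $x$ gives $g_U(x)\le C(1+u/k^3)$. So the expected number is at most $Cm_0(1+u/k^3)$. If $\ell=1$ this is $O(L^{0.8})$, and otherwise it is $O(L^{0.99}+\trap/\ell)$. Both bounds are $o(\tot)$, because $\bulk\ge\gamma L/\log L$. This proves (a).

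For (c), let $f=P^{t_0}f_B$ and $\xi=\eta^2/32$, and suppose that $\|f\|_2^2>\xi$. The range of $f$ has length at most $1$, so $f$ differs from its median by at least $\sqrt{\xi/2}$ on a set of measure at least $\xi/2$. Hence there are two sets of measure at least $\xi/4$ on which the values of $f$ are separated by $\sqrt{\xi/2}$. Lemma~\ref{lem:cells}(c,d) gives $\cE(f)\ge\gamma M/\rho$, whereas \eqref{eq:energy} gives $\cE(f)\le3dn/t_0$. This is impossible if $t_0=\lceil Ct_*\rceil$ with $C$ large. For this $t_0$ we have $\|f\|_2^2\le\xi$, and \eqref{eq:starr} gives $\pi(S(B))\le1/2$.
\end{proof}

\section{Bounding the time spent in the bulk}\label{sec:bulk}

In this section $D>L^{0.3}$, so that $h=\theta\log c+(1-\theta)\log D+o(1)\asymp\log D$. Let $K=\log^2D$. We use the partition of Section~\ref{sec:count} with length $\ell'=\lceil KW\rceil$, and call its parts \emph{blocks}. Note that $c\ell'\le2KD$, and that ring edges join only equal or consecutive blocks. A family of blocks is \emph{small} if it has at most $N/D^4$ members. Lemma~\ref{lem:count}(a) applies to all small families.

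The definition of a \emph{regular} block $I$ has two cases.
\begin{itemize}
\item[A.] If $c\ge D^{0.1}$, we require $|s(v)-c|\le cD^{-0.01}$ for all $v\in I$.
\item[B.] If $c<D^{0.1}$, we require $|\sum_{v\in J}(s(v)-c)|\le D^{0.6}$ for all intervals $J\subset I$.
\end{itemize}
In case B we have $c<k$ and $D^2\le3ck^3$, so $k\ge D^{0.63}$ and $\theta\le D^{-1/2}$. In both cases a regular block contains at most $CKD$ ends of shortcuts, and its vertices satisfy $\deg v\sim d$ and $s(v)/\deg v=\theta+o(1)$.

\begin{lem}\label{lem:regular}
Whp, every block contains at most $D^4$ ends of shortcuts, and every connected family of at most $250L$ blocks contains at most $LD^{-0.06}$ irregular blocks. In particular, all blocks are regular if $D>L^{100}$.
\end{lem}

\begin{proof}
The first claim is a Chernoff bound, as $D^4>L^{1.2}$. For the second, let $|\cA|\le250L$ and $I\in\cA$, and let $s'(v)$ count the shortcuts from $v$ to $V\setminus\cA$. The variables $s'(v)$, $v\in I$, are independent binomials with means $c(1-O(N^{-1/2}))$. Let $F(I,\cA)$ be the event that $s'$ violates the regularity condition with the tolerance halved.

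In case A, this event has probability at most $CKD\exp(-\gamma D^{0.08})$. In case B, the maximal form of Bernstein's inequality bounds its probability by $C\exp(-\gamma D^{0.2}/K)$. By Lemma~\ref{lem:count}(b) with $\beta=D^{0.07}$, it occurs for $O(LD^{-0.07}\log D)$ blocks of any connected $\cA$. Every other irregular block of $\cA$ contains at least $D^{0.09}/2$ ends of shortcuts spanned by $\cA$. By Lemma~\ref{lem:count}(a), there are $O(LD^{-0.09})$ such blocks.
\end{proof}

For the rest of the section we assume the conclusions of Lemmas~\ref{lem:count}(a) and~\ref{lem:regular}, and that there are at most $N$ shortcuts. In particular, every block has stationary measure $N^{-1+o(1)}$.

Let $e_0,e_1,\dots$ be the directed shortcuts that the walk crosses, in order. They cut its trajectory into \emph{runs}, where run $i$ ends by crossing $e_i$. A run is \emph{direct} if it crosses no ring edge. It is \emph{short} if it lasts at most $K/\theta$ steps and, until its last step, stays within cyclic distance $\ell'$ of its starting point. A vertex is \emph{safe} if its block and the two blocks beside it on the ring are regular. A run is \emph{good} if it is short and starts at a safe vertex.

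\begin{lem}\label{lem:run}
Uniformly over safe vertices $v$, the run from $v$ is short with probability $1-O(e^{-K/3})$ and direct with probability $\theta+o(1)$. Its duration $\zeta$ satisfies $\bE_v[\zeta;\text{short}]\sim2/\theta$ and $\bE_v[\zeta^2;\text{short}]=O(\theta^{-2})$.
\end{lem}

\begin{proof}
The run is direct with probability $s(v)/\deg v=\theta+o(1)$. For the other claims, view the three regular blocks around $v$ as an interval of $\Z$. Let $\tilde s=s$ on this interval and $\tilde s=c$ elsewhere, and put $q=\tilde s/(2k+\tilde s)$. Consider the process on $\Z$ which, from $u$, makes a ring move with probability $1-q(u)$. Otherwise it makes a shortcut move, which kills it with probability $1/2$ and holds with probability $1/2$. It agrees with the run until it leaves the three blocks.

Let $j_0=1$ in case A, and $j_0=\lceil1/(K\theta)\rceil$ in case B. We claim that, from every $u\in\Z$, the process is killed within $j_0$ steps with probability $(1+o(1))\theta j_0/2$. This is clear in case A.

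In case B, $q=(1+o(1))\tilde s/d$, and the sum of $\tilde s-c$ over any interval has absolute value at most $3D^{0.6}$. After $j\ge1$ steps, the non-lazy ring walk on $\Z$ gives every point probability at most
\begin{equation}\label{eq:local}
C/(k\sqrt j).
\end{equation}
(Apply the Berry--Esseen theorem to the first $j-1$ steps, and use the uniformity of the last step.) Hence $\max\Pi^j\le2^{-j}+C/(k\sqrt{j+1})$. Being symmetric and unimodal, $\Pi^j(u,\cdot)$ is a positive combination of indicators of intervals, of total weight $\max\Pi^j$. Therefore
\[
\sum_{j<j_0}|\Pi^j\tilde s(u)-c|\le CD^{0.6}\big(1+\sqrt{j_0}/k\big)=o(cj_0),
\]
because $cj_0\ge d/K$ and $ck\sqrt{j_0}\ge D/\sqrt K$. Thus $\sum_{j<j_0}\Pi^jq(u)=(1+o(1))\theta j_0$ uniformly in $u$, and this tends to zero. By the Bonferroni inequalities and the Markov property, a shortcut move occurs within $j_0$ steps with probability $(1+o(1))\theta j_0$, and two occur with probability $O((\theta j_0)^2)$. The claim follows.

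Counted in windows of $j_0$ steps, the lifetime of the process therefore lies stochastically between two geometric variables with parameters $(1+o(1))\theta j_0/2$. So it has mean $(2+o(1))/\theta$ and second moment $O(\theta^{-2})$, and it exceeds $K/\theta$ with probability at most $e^{-K/3}$. By Azuma's inequality, the process moves distance $KW$ within $K/\theta$ steps with probability at most $2e^{-K/2}$. The lemma follows, using Cauchy--Schwarz to discard the runs that are not short.
\end{proof}

The next lemma is the source of the constant $h$. The shortcuts spanned by a small family can be oriented so that few point out of any block. The walk then rarely follows the orientation, and by time reversal it cannot go against the orientation for long.

For $i\ge1$, call run $i$ \emph{tame} if it satisfies three conditions: it crosses at most $K/\theta$ ring edges; until its last step it stays in an interval of $2\ell'+1$ vertices; and both the head of $e_{i-1}$ and the tail of $e_i$ have degree at least $d/2$. Good runs are tame. Let $w_i=\min(d,D)$ if run $i$ is direct, and $w_i=D$ otherwise. Note that $\max(c,\sqrt D)\le w_i\le D$.

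\begin{lem}\label{lem:orient}
Let $\cS$ be a small family of blocks, let $\cT$ be a non-empty set of directed shortcuts, and let $m\ge1$ and $z>0$. Consider the event that $\cS$ spans $e_0,\dots,e_m$, that $e_m\in\cT$, that runs $1,\dots,m$ are tame, and that
\[
\sum_{i=1}^m\log w_i\ge\log(D|\cT|)+3z .
\]
From any starting point, this event has probability at most $2(CK)^me^{-z}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:count}(a), every subfamily of $\cS$ has a block that meets at most six of the shortcuts spanned by that subfamily. Removing such blocks one at a time, we orient the shortcuts spanned by $\cS$ so that each block contains at most six tails. Call a crossing of such a shortcut \emph{forward} or \emph{backward} according as it follows or opposes the orientation.

From any vertex, the probability that a run is tame, is direct, and ends forward is at most $12/d$. If it is tame and ends forward but is not direct, it ends along one of at most $30$ shortcuts. Each ring edge is chosen with probability at most $1/(2k)$, so by \eqref{eq:local} the probability of this is at most
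\[
30\sum_{1\le j\le K/\theta}\frac{C}{k\sqrt j}\cdot\frac2d\le\frac{C\sqrt K}{D}.
\]
Let $\Sigma^+$ be the sum of $\log w_i$ over those $i\in\{1,\dots,m\}$ for which run $i$ is tame and $e_i$ is forward. By these two bounds and the Markov property, $\bE[e^{\Sigma^+}\mid e_0]\le(CK)^m$.

Let $\Sigma^-$ be the same sum with ``$e_{i-1}$ is backward'' in place of ``$e_i$ is forward''. Ignore holding steps. Given $e_0$, the probability of a specified path from $e_0$ to $e_m$ is the product of $1/\deg v$ over its interior vertices. This is also the probability of the reversed path, given that it starts with the reverse of $e_m$. Reversal preserves tameness and directness, and turns $\Sigma^-$ into $\Sigma^+$. Summing over $e_m\in\cT$ gives
\[
\bE\big[e^{\Sigma^-};e_m\in\cT\mid e_0\big]\le|\cT|(CK)^m .
\]

On the event of the lemma, every $e_i$ is forward or backward. If $i\ge2$ and $e_{i-1}$ is forward, then $\log w_i\le2\log w_{i-1}$, and $\log w_{i-1}$ is a term of $\Sigma^+$. Hence $\sum_i\log w_i\le\Sigma^-+2\Sigma^++\log D$. So either $\Sigma^+\ge z$ or $\Sigma^-\ge\log|\cT|+z$, and Markov's inequality completes the proof.
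\end{proof}

Let $\cB$ be the family of blocks at distance at most $123$ from an irregular block, in the adjacency graph of blocks.

\begin{lem}\label{lem:avoid}
Every connected component of $\cB$ has $L^{O(1)}$ blocks. From any vertex outside $\cB$, with probability $1-o(1)$ the runs $0,1,\dots,\lfloor L\rfloor$ are all good.
\end{lem}

\begin{proof}
If $\cB\ne\emptyset$ then $D\le L^{100}$. The irregular blocks of a component are linked to one another by paths of length at most $247$. If there were $\lceil L\rceil$ of them, some connected family of at most $250L$ blocks would contain $\lceil L\rceil$ irregular blocks, contrary to Lemma~\ref{lem:regular}. So a component is covered by at most $L$ balls of radius $123$, each containing $D^{O(1)}$ blocks. This proves the first claim. For the same reason, any ball of radius $123$ contains at most $L$ irregular blocks.

By Lemma~\ref{lem:run}, the probability that one of the runs in question starts at a safe vertex but is not short is $O(Le^{-K/3})=o(1)$. The only other way to fail is that, for some $i\le L$, runs $0,\dots,i$ are good and the head of $e_i$ is unsafe. A good run moves the walk by at most $2$ in the graph of blocks, so this forces $i\ge60$.

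Apply the Markov property at the start of run $i-60$, and use Lemma~\ref{lem:orient} with $m=60$. Take $\cS$ to be the ball of radius $122$ around the current block, and $\cT$ to be the set of directed shortcuts spanned by $\cS$ that have unsafe heads. Then $|\cT|\le3LD^4\le D^8$, while $\sum\log w_j\ge30\log D$. Taking $z=7\log D$ bounds the probability by $2(CK)^{60}D^{-7}=o(1/L)$. Now sum over $i$.
\end{proof}

\begin{prop}\label{prop:bulk}
Fix $\eta\in(0,1/2)$. The following hold uniformly over blocks $I\notin\cB$ and vertices $y\in I$.
\begin{enumerate}
\item[(a)] For every small family $\cS$, $\bP_y(T_\cS>(1+2\eta)\bulk)=o(1)$.
\item[(b)] There is a family $\cR_I$ of at most $N^{1-\eta/2}$ blocks such that $\bP_y(T_{\cR_I}\le(1-2\eta)\bulk)=o(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m=\lfloor(1\pm\eta)L/h\rfloor$, with the plus sign for (a) and the minus sign for (b). Then $m\to\infty$ and $m\le L$. We use Lemmas~\ref{lem:run} and~\ref{lem:avoid}, and Chebyshev's inequality for martingales. With probability $1-o(1)$, runs $0,\dots,m$ are good, $(\theta+o(1))m$ of them are direct, and their total duration is $(2+o(1))m/\theta=(1\pm\eta+o(1))\bulk$. Call this event $\Omega$.

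For (a), on $\Omega$ we have
\[
\sum_{i=1}^m\log w_i\ge m\big(\theta\log c+(1-\theta)\log D-o(\log D)\big)=(1+\eta-o(1))L .
\]
Apply Lemma~\ref{lem:orient} with $z=\eta L/4$, taking $\cT$ to be the set of all directed shortcuts. Since $(CK)^m=e^{o(L)}$ and $\log(D|\cT|)\le(1+o(1))L$, with probability $1-o(1)$ one of $e_0,\dots,e_m$ is not spanned by $\cS$.

For (b), we count the sequences $(e_0,\dots,e_m)$ that can occur on $\Omega$ from some $y\in I$. A good run from a given block can end in at most $CKD$ ways. In case A, a direct good run from a given vertex can end in at most $2c$ ways. In case B we do not need this, as $h\sim\log D$. There are $2^m$ ways to specify which of runs $1,\dots,m$ are direct. So the number of sequences is at most $\exp(m(h+o(\log D)))=N^{1-\eta+o(1)}$. Let $\cR_I$ consist of $I$, the blocks containing the heads of the shortcuts in these sequences, and the blocks beside all of these on the ring. On $\Omega$ the walk stays in $\cR_I$ until run $m$ ends.
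\end{proof}

\section{Comparison with the mean-field walk}\label{sec:mean}

When $D>L^{100}$ we need a substitute for Proposition~\ref{prop:trap}(b,c). We compare $H$ with its expectation, using the effective resistance argument of Spielman and Srivastava \cite{SS}.

We will need the following form of the matrix Bernstein inequality \cite[Theorem 7.7.1]{Tropp}. Let $Y_e$ be independent, centred, symmetric matrices with $\|Y_e\|\le R_0$ and $\sum_e\bE Y_e^2\preceq\Gamma$, in the semidefinite order. Then for $\delta\ge\|\Gamma\|^{1/2}+R_0/3$,
\begin{equation}\label{eq:tropp}
\bP\Big(\Big\|\sum_eY_e\Big\|\ge\delta\Big)\le8\,\frac{\tr\Gamma}{\|\Gamma\|}\exp\Big(-\frac{\delta^2/2}{\|\Gamma\|+R_0\delta/3}\Big).
\end{equation}

\begin{lem}\label{lem:mean}
Assume only that $N\to\infty$, $L^{100}<D\le N$ and $k=o(n)$. Let $t_1=\lceil15/\theta\rceil$. Whp the following hold.
\begin{enumerate}
\item[(a)] For all $u,v$ and $f$, we have $\deg v\sim d$ and $(f(u)-f(v))^2\le\cE(f)$.
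\item[(b)] For all $B\subset V$ and $r\ge1$, we can write $P^{rt_1}f_B=f_1+f_2$, where $f_1,f_2$ have $\pi$-mean zero, $\|f_1\|_\infty\le2^{-r}$ and $\|f_2\|_2\le D^{-r/11}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $d\ge\sqrt D>L^{50}$ and $1/c\le d^3$, so $\log n\le L+3\log d=o(d)$. A Chernoff bound now gives $\deg v\sim d$ for all $v$.

Let $\cL$ be the Laplacian of $H$. Let $\bar\cL$ be its expectation, with quadratic form $\bar\cE$. If $\sum_vf(v)=0$ then $\bar\cE(f)\ge c\sum_vf(v)^2$. When $c\ge k$, this gives $f(v)^2\le3\bar\cE(f)/d$. When $c<k$, compare $f(v)$ with the average of $f$ over an interval of $\lceil W\rceil$ vertices containing $v$. By \eqref{eq:res},
\[
f(v)^2\le C\Big(\frac1{cW}+\frac1k+\frac W{k^3}\Big)\bar\cE(f)\le C\Big(\frac1D+\frac1d\Big)\bar\cE(f).
\]
In both cases, $(f(u)-f(v))^2\le R_0\bar\cE(f)$ for all $f$, where $R_0=CD^{-1/2}$.

For each pair $e=uv$ that is not a ring edge, put $x_e=\bar\cL^{-1/2}(\one_u-\one_v)$, working on the orthogonal complement of the constants. Then $|x_e|^2\le R_0$. Let $Y_e=(\one_{\{e\in H\}}-p)x_ex_e^{\mathsf T}$. We have $\sum\bE Y_e^2\preceq R_0\sum px_ex_e^{\mathsf T}$, and the matrix on the right has norm at most $R_0$ and trace at most $R_0^2N$. Raising its top eigenvalue to $R_0$ gives a matrix $\Gamma$ with $\|\Gamma\|=R_0$ and $\tr\Gamma\le R_0N$. With $\delta=D^{-1/5}$, the bound in \eqref{eq:tropp} is at most $8N\exp(-\gamma D^{1/10})=o(1)$. So whp
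\begin{equation}\label{eq:sparsify}
|\cE(f,g)-\bar\cE(f,g)|\le\delta\sqrt{\bar\cE(f)\bar\cE(g)}\qquad\text{for all }f,g.
\end{equation}
This completes the proof of (a).

Define $\bar P(u,v)=\one_{\{u=v\}}-\bar\cL(u,v)/(2\deg u)$. This is a transition matrix, reversible with respect to $\pi$, and all its entries are at least $\theta/(3n)$. So $\bar P^{t_1}$ contracts oscillations by a factor $e^{-5}$. On functions of $\pi$-mean zero it therefore has norm at most $1/64$ in $L^\infty$, and it has norm at most $1$ in $L^2$.

By \eqref{eq:sparsify}, the spectrum of $\bar P$ lies in $[-1/2,1]$, so $\sum_j\bar\cE(\bar P^jg)\le4\vol V\|g\|_2^2$. Put $E=P^{t_1}-\bar P^{t_1}$. By \eqref{eq:sparsify}, Cauchy--Schwarz and \eqref{eq:energy},
\[
|\langle f,Eg\rangle_\pi|=\Big|\sum_{i+j=t_1-1}\frac{(\bar\cE-\cE)(P^if,\bar P^jg)}{2\vol V}\Big|\le2\delta\|f\|_2\|g\|_2 .
\]
Thus $E$ has norm at most $2\delta$ in $L^2$. It has norm at most $2$ in $L^\infty$, and it preserves mean zero.

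Expand $(\bar P^{t_1}+E)^rf_B$ into $2^r$ terms. Let $f_1$ be the sum of the terms with at most $r/2$ factors $E$, and let $f_2$ be the sum of the others. Then $\|f_1\|_\infty\le2^r(2/64)^{r/2}\le2^{-r}$ and $\|f_2\|_2\le2^r(2\delta)^{r/2}\le D^{-r/11}$.
\end{proof}

\begin{cor}\label{cor:dense}
Assume the hypothesis of Theorem~\ref{thm:main}, suppose that $D>L^{100}$, and fix $\eta\in(0,1)$. There is $t_0\le C\eta\bulk$, with $C$ absolute, such that whp, for every $B$, the blocks meeting $S(B)$ form a small family.
\end{cor}

\begin{proof}
Take $r=\lceil\eta L/\log D\rceil\to\infty$ and $t_0=(r+1)t_1$. With $f_2$ as in Lemma~\ref{lem:mean}, let $F=\sup_j|P^jf_2|$ and $\phi=P^{t_1}F$. For $j\ge t_0$ we have $|P^jf_B|\le2^{-r}+\phi$, so $S(B)\subset\{\phi>\eta/2\}$.

By \eqref{eq:starr}, $\|F\|_2\le4N^{-\eta/11}$, and by \eqref{eq:energy}, $\cE(\phi)\le N\|F\|_2^2$. Since $ck^3\ge1$, we have $R(2\ell')\le CKD$. Summing \eqref{eq:res} over blocks $I$ gives
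\[
\sum_I\max_I\phi^2\le\frac2{\ell'}\sum_v\phi(v)^2+CKD\,\cE(\phi)\le N^{1-2\eta/11+o(1)}.
\]
Hence $S(B)$ meets at most $N^{1-\eta/6}\le N/D^4$ blocks.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:all}}\label{sec:proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Fix $a>\psi(\eps)$, and let $\eta>0$ be small enough that $\Psi(a)+\eta<\eps$. We show that whp, for some $t_0\le C\eta\tot$ and all $x$ and $B$, the set $S=S(B)$ satisfies
\begin{equation}\label{eq:goal}
\bP_x\big(T_S>a\trap+\bulk+4\eta\tot\big)\le\Psi(a)+o(1).
\end{equation}
By \eqref{eq:reduce}, this gives the upper bound on letting $\eta\downarrow0$ and then $a\downarrow\psi(\eps)$.

If $D\le L^{0.3}$, then \eqref{eq:goal} follows from Proposition~\ref{prop:trap}(a,c). If $D>L^{100}$, then $\cB$ is empty, and \eqref{eq:goal} follows from Corollary~\ref{cor:dense} and Proposition~\ref{prop:bulk}(a).

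Suppose that $L^{0.3}<D\le L^{100}$. Then a cell meets at most $L$ blocks, and a block meets at most $L^{101}$ cells. By Proposition~\ref{prop:trap}(c) we may take $\pi(S)\le1/2$. Let $S'$ be as in Proposition~\ref{prop:trap}(b); the blocks meeting $S'$ form a small family.

If $x$ lies in $\cB$, then by Lemma~\ref{lem:avoid} its component meets $L^{O(1)}$ cells and has measure $o(1)$. By Proposition~\ref{prop:trap}(a), with probability at least $1-\Psi(a)-o(1)$ the walk leaves this component, and hence $\cB$, by time $a\trap+\eta\tot$. Once outside $\cB$, by Proposition~\ref{prop:bulk}(a) it is outside $S'$ within $(1+2\eta)\bulk$ further steps, with probability $1-o(1)$. Finally, $T_S-T_{S'}\le\eta\tot$ with probability $1-o(1)$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
If $D\le L^{0.3}$ then $\bulk=o(\trap)$, and the bound was proved in the introduction. So let $D>L^{0.3}$, and fix $\eta\in(0,1/2)$. If $\trap$ is bounded, then it is $o(\bulk)$. In this case we start outside $\cB$ and apply Proposition~\ref{prop:bulk}(b), noting that $\pi(\cR_I)=o(1)$.

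Suppose that $\trap\to\infty$, and take $J$, $u$ and $x$ as in \eqref{eq:bare}. Let $T'$ be the first time $t\ge T_J$ at which $X_t$ is outside $\cB$. Form a family $\cQ$ from the blocks that meet $J$ or lie beside such a block, the components of $\cB$ that meet these blocks, and all neighbours of those components. By Lemmas~\ref{lem:regular} and~\ref{lem:avoid}, $\cQ$ has $N^{o(1)}$ blocks, and the walk stays in $\cQ$ up to and including time $T'$.

The union of $\cQ$ with the families $\cR_I$, for $I\in\cQ\setminus\cB$, has at most $N^{1-\eta/2+o(1)}$ blocks, and so has measure $o(1)$. By \eqref{eq:bare} and Proposition~\ref{prop:bulk}(b), applied at time $T'$, the walk lies in this union at time $\lfloor au^2/\sigma^2+(1-2\eta)\bulk\rfloor$ with probability at least $\Psi(a)-o(1)$. For $a<\psi(\eps)$, this time is therefore less than $\tau(\eps)$. Now let $\eta\downarrow0$ and $a\uparrow\psi(\eps)$.
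\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Under the hypothesis of Theorem~\ref{thm:main}, \eqref{eq:scales} gives $\tot=o((n/k)^2)$ and $\trap/\bulk\asymp L\log(2+D)/D^2$. This ratio tends to zero exactly when $D^2/(L\log L)\to\infty$. Since $\psi$ is strictly decreasing, both claims follow from Theorem~\ref{thm:main}.

Passing to a subsequence, we are left with three cases:
\begin{enumerate}
\item[(i)] $N$ is bounded;
\item[(ii)] $N\to\infty$ and $D\ge N$;
\item[(iii)] $N\to\infty$ and $N^\alpha\le D\le N$ for some fixed $\alpha>0$.
\end{enumerate}
Put $t_2=(n/k)^2$ in cases (i) and (ii), and $t_2=1/\theta$ in case (iii). By \eqref{eq:scales}, $t_2\asymp\min\{(n/k)^2,\tot\}$. We will show that, with probability as close to $1$ as we wish,
\[
\tau(1/4)\le Ct_2\qquad\text{and}\qquad\tau(\eps)\ge\gamma t_2\log\frac1{2\eps}\quad\text{for all }\eps<1/2 .
\]
These bounds give the order of $\tau(1/4)$ and rule out cutoff. In case (i) the number of shortcuts is bounded in probability, so we may assume that it is bounded.

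\emph{Lower bound.} Let $\lambda$ be the second largest eigenvalue of $P$. The worst-case distance at time $t$ is at least $\lambda^t/2$ (see the proof of \cite[Theorem 12.5]{LP}). Also $\lambda\ge1/4$, since $\tr P=n/2$. So it suffices to show that $1-\lambda\le C/t_2$.

In cases (ii) and (iii), the test function $\cos(2\pi v/n)$ gives $1-\lambda\le C((k/n)^2+c/k)$. This is enough, because $\min(1,c/k)\le3\theta$ and $t_2=\min\{(n/k)^2,1/\theta\}$. In case (i) there is a bare interval whose length is of order $n$ and at most $n/2$. A tent function supported on it gives $1-\lambda\le C(k/n)^2$.

\emph{Upper bound.} In case (iii) with $k=o(n)$, apply Lemma~\ref{lem:mean} with $r=\lceil22/\alpha\rceil$. By \eqref{eq:energy}, $\cE(P^{t_1}f_2)\le N\|f_2\|_2^2=o(1)$. By Lemma~\ref{lem:mean}(a), it follows that $\|P^{t_1}f_2\|_\infty=o(1)$. Hence $\tau(1/4)\le(r+1)t_1\le Ct_2$.

In all remaining cases $t_2\asymp(n/k)^2$, and all degrees are at most $Ck$. This is clear in case (i) and when $k\asymp n$. In case (ii) we have $\theta\le(k/n)^2$, so $c\le k$, and the Chernoff bound at the start of the proof of Lemma~\ref{lem:mean} applies. We finish with a Nash inequality, in the manner of \cite{DSC}.

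The first non-holding step of the walk occurs at a geometric time. After it, the walk has a density $f\le Cn/k$ with respect to $\pi$. Put $\phi_t=\Var_\pi(P^tf)\le Cn/k$. For $|j|\le n/2$, the Laplacian of the ring has eigenvalue at least $\gamma k\min\{1,(jk/n)^2\}$ at frequency $j$. The Fourier coefficients of $P^tf$ are bounded by a constant. Splitting the frequencies at an integer $1\le j\le n/k$, we obtain
\[
\phi_t\le C(j-1)+C\Big(\frac n{jk}\Big)^2\frac{\cE(P^tf)}{\vol V}\le C(j-1)+C\Big(\frac n{jk}\Big)^2(\phi_t-\phi_{t+1}).
\]
If $\phi_t>0$, choosing $j=\lceil\gamma\phi_t\rceil$ with $\gamma$ small gives $\phi_t-\phi_{t+1}\ge\gamma'(k/n)^2\max(\phi_t,\phi_t^3)$ for some constant $\gamma'>0$. So $\phi_t$ falls below any given positive constant within $O((n/k)^2)$ steps, and $\tau(1/4)\le Ct_2$.
\end{proof}

\end{document}
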